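\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Span}{\mathbf{Span}}
\newcommand{\Bord}{\mathbf{Bord}}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\Mfd}{\mathbf{Mfd}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\emptyset}{\varnothing}

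\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Automatic locality for coherent span-valued TQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify coherent, non-extended topological quantum field theories with values in spans. In every dimension $d\neq 2$, for every tangential structure and every $\infty$-category with finite limits, such a theory is the sigma model whose target is its value on the disk. Thus gluing along closed hypersurfaces already forces full locality. In dimension two the same holds under a condition on the rotation of the disk, and we construct nonlocal theories showing that the condition is sharp. In particular, we determine all coherent oriented theories valued in spans of sets, and we find that a $2$-Segal cosymmetric set defines one only if it is constant.
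\end{abstract}

\maketitle

\section{Introduction}

A classical field theory assigns to a bordism $W$ from $M$ to $N$ a space of fields, together with restriction maps to the two ends. When the theory is topological, these data form a topological quantum field theory (TQFT) with values in a category of spans. The standard example is the \emph{sigma model} with target $X$, which assigns to $W$ the span
\[ \Map(M,X)\longleftarrow \Map(W,X)\longrightarrow \Map(N,X). \]
More generally, one can let the orthogonal group act on $X$ and use sections of the associated bundle. Sigma models underlie finite gauge theory and the AKSZ construction \cite{FHLT,Haugseng,CHS}.

If isomorphic spans are identified, there are many other examples. Building on \cite{Stern,CMS}, Marx and Mehta \cite{MM} showed that commutative Frobenius pseudomonoids in the bicategory of spans of sets are the same as $2$-Segal cosymmetric sets, and they produced one from every commutative partial monoid with a chosen element. They propose to regard these objects as coherent $2$-dimensional TQFTs, noting that the necessary coherence theorem is missing. This raises the question of what the coherent span-valued TQFTs actually are, where \emph{coherent} means defined on the bordism $\infty$-category.

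We answer this question in all dimensions other than two, and in dimension two under a sharp hypothesis. Let $\cC$ be an $\infty$-category with finite limits and let $B\to BO(d)$ be a tangential structure. Our main result, Theorem \ref{thm:main}, says that for $d\neq 2$, evaluation on the disk is an equivalence between the space of coherent $d$-dimensional TQFTs valued in $\Span(\cC)$ and the space of functors $B\to\cC$. Every such TQFT is a sigma model.

We stress that our theories are not extended. It is well known that a presheaf on manifolds is a presheaf of sections if it can be glued along hypersurfaces \emph{with boundary}, since one can then attach handles one at a time \cite{Weiss,AF}. A non-extended TQFT can only be glued along \emph{closed} hypersurfaces, and such cuts never reduce even a cylinder $N\times I$ to disks. The two kinds of gluing are different in general. The signature is additive for one but not for the other \cite{Wall}. The content of the theorem is that, for coherent span-valued theories, the weaker property implies the stronger.

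In dimension two this implication can fail. An oriented theory has a value $X$ on the disk, and rotating the disk gives a loop $\rho$ of automorphisms of $X$. If $\rho^2=1$, the theory is a sigma model. On the other hand, if $X$ is a space and $\rho^2$ is nontrivial at some point of $X$, we construct a nonlocal theory with the same value on the disk. We do not classify these exceptional theories. They cannot occur for sets, so the oriented theories valued in spans of sets are completely determined. They are the theories $W\mapsto X^{\pi_0W}$, and it follows that no nonconstant $2$-Segal cosymmetric set defines one.

The key step of the proof uses the action of $SL_2(\Z)$ on the torus to show that a field which is trivial on a curve is also trivial on any curve meeting it once. The overall plan, with a two-dimensional base case, an exception governed by $S^2$, and an induction by reduction along a circle, follows the pattern of Schommer-Pries's theorem that tori detect invertibility of once-extended theories \cite{SP}. His arguments use corners, which are not available here. Our last step adapts a doubling argument from the theory of cut-and-paste invariants \cite{KKNO}.

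\section{Presheaves on manifolds}\label{sec:presheaves}

In this section we introduce the two classes of presheaves that we will compare. We write $\cS$ for the $\infty$-category of spaces, and all limits and fibers are homotopy limits and fibers. We write $I=[-1,1]$ and $S^1=\R/\Z$, and $\cL$ denotes the free loop space.

\subsection{The category of manifolds}

For $d\geq1$, let $\Mfd_d$ be the $\infty$-category of compact smooth $d$-manifolds, possibly with boundary, whose mapping spaces are the spaces of embeddings. Embeddings need not preserve the boundary, so removing a collar does not change an object up to equivalence. Corners are smoothed without comment.

A \emph{tangential structure} is a map $\theta\colon B\to BO(d)$. We write $\Theta(M)$ for the space of lifts to $B$ of the classifying map of $TM$, and $\Mfd_d^\theta$ for the $\infty$-category of manifolds equipped with such a lift. Since $\Emb(D^d,D^d)\simeq O(d)$, the full subcategory of disks in $\Mfd_d^\theta$ is equivalent to $B$.

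\subsection{Gluing presheaves}

Let $M_0$ be a compact $d$-manifold whose boundary is a disjoint union $S_1\sqcup S_2$ of closed manifolds. For $i=1,2$, let $M_i$ be obtained from $M_0$ by attaching a bordism along $S_i$, and let $M$ be obtained by attaching both bordisms.

\begin{definition}\label{def:gluing}
Let $\cC$ have finite limits. A functor $F\colon(\Mfd_d^\theta)^\op\to\cC$ is a \emph{gluing presheaf} if $F(\emptyset)$ is terminal and all squares of the following form are pullbacks.
\[
\begin{tikzcd}
F(M)\arrow[r]\arrow[d] & F(M_1)\arrow[d]\\
F(M_2)\arrow[r] & F(M_0)
\end{tikzcd}
\]
\end{definition}

Taking $M_0=\emptyset$ shows that $F$ sends disjoint unions to products. If $M'$ is the result of cutting $M$ along a closed two-sided hypersurface $N$, then taking $M_0$ to be two parallel copies of $N\times I$ gives
\begin{equation}\label{eqn:cut}
F(M)\simeq F(M')\times_{F(N\times I)\times F(N\times I)}F(N\times I).
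\end{equation}
If $F$ is a gluing presheaf on $\Mfd_d$ and $K$ is a closed $k$-manifold, then $F(K\times -)$ is a gluing presheaf on $\Mfd_{d-k}$. When $\cC=\cS$, we call a point of $F(M)$ a \emph{field} on $M$.

\subsection{Local presheaves}

Let $X\colon B\simeq B^\op\to\cC$ be a functor. Its right Kan extension from disks to all of $\Mfd_d^\theta$ is
\[ \Sec_X(M)=\lim\big(M\to B\xrightarrow{X}\cC\big), \]
because the $\infty$-groupoid of disks embedded in $M$ is equivalent to $M$. When $\cC=\cS$, this is the space of sections of a fibration over $M$. The presheaf $\Sec_X$ sends homotopy pushouts to pullbacks, so it is a gluing presheaf.

For any presheaf $F$, put $\bar F=\Sec_{F|_B}$. Restriction to disks gives a map $F\to\bar F$, which is an equivalence on disks. We call $F$ \emph{local} if this map is an equivalence. The local presheaves form a full subcategory equivalent to the category of functors $B\to\cC$.

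\begin{definition}\label{def:spherical}
Let $d=2$. A functor $X\colon B\to\cC$ is \emph{spherical} if every $\theta$-structure on $D^2$ extends to a $\theta$-structure on $S^2$ for which the composite $S^2\to B\to\cC^\simeq$ is nullhomotopic.
\end{definition}

The term is borrowed from the corresponding property of tangential structures \cite{GRW}. For $B=BSO(2)$, the functor $X$ is an object with an action of $SO(2)$, which determines a class $\rho\in\pi_1\Aut(X)$. Since $TS^2$ has Euler number $2$, the object $X$ is spherical exactly when $\rho^2=1$.

\section{Span-valued TQFTs}\label{sec:tqft}

\subsection{The bordism category}

Let $\Bord_d^\theta$ be the symmetric monoidal $\infty$-category of closed $(d-1)$-manifolds and $d$-dimensional bordisms with $\theta$-structure \cite{CS}. Its mapping spaces are the moduli spaces of bordisms. We use two standard facts about it. First, every object has a dual. Second, there is an equivalence
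\begin{equation}\label{eqn:slice}
(\Bord_d^\theta)_{\emptyset/}\simeq\Mfd_d^\theta.
\end{equation}
Indeed, a morphism from $W$ to $W'$ on the left is a bordism $V$ with an identification $V\circ W\cong W'$, and by isotopy extension the space of these is the space of embeddings of $W$ in $W'$. See \cite[Section 2]{BSZ} for a detailed treatment in the oriented case.

Let $\Span(\cC)$ be the $\infty$-category of spans in $\cC$, with the symmetric monoidal structure induced by the product.

\begin{definition}
A \emph{coherent TQFT} valued in $\Span(\cC)$ is a symmetric monoidal functor $Z\colon\Bord_d^\theta\to\Span(\cC)$.
\end{definition}

\subsection{TQFTs are gluing presheaves}

For a bordism $W$, we write $Z(W)$ for the apex of the span assigned to $W$. The construction of span-valued theories from presheaves with a gluing property appears in \cite{GP}. We need a coherent version and its converse.

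\begin{prop}\label{prop:translate}
Restricting $W\mapsto Z(W)$ to bordisms out of $\emptyset$ gives an equivalence between the space of coherent TQFTs and the space of gluing presheaves $(\Mfd_d^\theta)^\op\to\cC$.
\end{prop}

\begin{proof}
Put $\cR=\Bord_d^\theta$ and $\cU=\cR_{\emptyset/}$. Let $\cD=\cC^\op$, which is symmetric monoidal under the coproduct. After enlarging the universe, we may assume that $\cD$ is small. Let $\cT$ be the twisted arrow category of $\cR$, with morphisms $W\to bWa$.

By \cite[Theorem A]{HHLN}, the twisted arrow construction is left adjoint to the span construction on adequate triples. Both preserve finite products, so the adjunction passes to commutative monoids. Hence the space of TQFTs is the core of the $\infty$-category $\cZ$ of symmetric monoidal functors $Z\colon\cT\to\cD$ that send every square
\begin{equation}\label{eqn:twsquare}
\begin{tikzcd}
W\arrow[r]\arrow[d]& Wa\arrow[d]\\
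bW\arrow[r]& bWa
\end{tikzcd}
\end{equation}
to a pushout. We abbreviate $Z(\id_M)$ to $Z(M)$.

Under \eqref{eqn:slice}, the squares of Definition \ref{def:gluing} are those obtained from a morphism $u\colon\emptyset\to S_1\otimes S_2$ by composing with $V_1\otimes\id$ and $\id\otimes V_2$, for morphisms $V_i$ out of $S_i$. The unit of $\cU$ is initial, so every functor $\cU\to\cD$ has a unique lax symmetric monoidal structure \cite[Proposition 2.4.3.9]{HA}. For a gluing presheaf this structure is strong. Thus the gluing presheaves form a full subcategory $\cG$ of the symmetric monoidal functors $\cU\to\cD$.

Let $j\colon\cU\to\cT$ be the inclusion of the arrows out of $\emptyset$. For $Z\in\cZ$ we have
\[ Z\big((V_1\otimes V_2)u\big)\simeq Z(u)\sqcup_{Z(S_1)\sqcup Z(S_2)}\big(Z(V_1)\sqcup Z(V_2)\big), \]
and comparing with the cases where $V_1$ or $V_2$ is an identity shows that $Zj\in\cG$. We will construct an inverse to $Z\mapsto Zj$.

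Let $m\colon\cT\times\cU\to\cT$ be the functor $(W',u)\mapsto W'\otimes j(u)$, and let $p\colon\cT\times\cU\to\cU$ be the projection. Embed $\cD$ in its presheaf category with Day convolution. On lax symmetric monoidal functors into this category, restriction along the symmetric monoidal functor $m$ has a left adjoint $m_!$, which is given on underlying functors by left Kan extension (\cite[Section 3.1.3]{HA}, \cite[Section 3]{BMS}). For $F\in\cG$, put $Z_F=m_!(Fp)$.

The value of $Z_F$ at $W\colon M\to N$ is the colimit of $F$ weighted by the presheaf
\[ \Phi_W(u)=\colim_{W'\in\cT^\op}\Map_\cT(W'\otimes j(u),W). \]
For $u\colon\emptyset\to S$ and $W'\colon M'\to N'$, the mapping space here is the fiber over $W$ of
\[ \Map(M,M')\times\Map(N'\otimes S,N)\longrightarrow\Map(M,N). \]
The colimit of the source over $\cT^\op$ is a coend, which is $\Map(M\otimes S,N)$ by the Yoneda lemma. Colimits of spaces commute with base change, so $\Phi_W(u)$ is the fiber over $W$ of $\Map(M\otimes S,N)\to\Map(M,N)$. By duality, this fiber is $\Map_\cU(u,W^\flat)$, where $W^\flat\colon\emptyset\to M^\vee\otimes N$ is the transpose of $W$. Thus $\Phi_W$ is represented by $W^\flat$, with universal element the morphism $e_W\colon\id_M\otimes j(W^\flat)\to W$ given by evaluation. It follows that $Z_F(W)\simeq F(W^\flat)$ lies in $\cD$.

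A tensor product of universal elements is universal, so $Z_F$ is strong monoidal. The transpose of \eqref{eqn:twsquare} is the gluing square with $u=W^\flat$, $V_1=a^\vee$ and $V_2=b$, so $Z_F\in\cZ$. The unit $Fp\to Z_Fm$, restricted to $\{\id_\emptyset\}\times\cU$, is a natural equivalence $F\simeq Z_Fj$.

Conversely, let $Z\in\cZ$. The coproduct inclusions $Z(u)\to Z(W')\sqcup Z(u)$ form a monoidal transformation $Zjp\to Zm$, with adjoint $Z_{Zj}\to Z$. Since $W=(\ev\otimes\id_N)(\id_M\otimes W^\flat)$, the component at $W$ is the canonical map
\[ Z(W^\flat)\longrightarrow Z(W^\flat)\sqcup_{Z(M^\vee)}Z(\ev)\simeq Z(W). \]
Every object of $\Span(\cC)$ is self-dual by means of its diagonal, and duality data are unique up to equivalence. Hence $Z(M^\vee)\to Z(\ev)$ is an equivalence, and so is $Z_{Zj}\to Z$.
\end{proof}

\begin{definition}
The \emph{sigma model} with target $X\colon B\to\cC$ is the TQFT corresponding to $\Sec_X$. It sends a bordism $W\colon M\to N$ to the span
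\[ \Sec_X(M\times I)\longleftarrow\Sec_X(W)\longrightarrow\Sec_X(N\times I). \]
\end{definition}

\section{Main result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\cC$ be an $\infty$-category with finite limits, and let $\theta\colon B\to BO(d)$ be a tangential structure. If $d\neq2$, then evaluation on disks is an equivalence
\[ \Map^\otimes\big(\Bord_d^\theta,\Span(\cC)\big)\xrightarrow{\ \simeq\ }\Map(B,\cC^\simeq), \]
whose inverse sends $X$ to the sigma model with target $X$. If $d=2$, the same holds after restricting to spherical $X$ and to the TQFTs whose value on disks is spherical.
\end{thm}

The formula for $\Sec_X$ then gives the following.

\begin{cor}\label{cor:excision}
Let $Z$ be a coherent span-valued TQFT, with spherical value on disks if $d=2$. Then $Z(W)$ depends only on the homotopy type of $W$ over $B$, and $Z$ satisfies the gluing law for cuts along hypersurfaces with boundary.
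\end{cor}

We will deduce Theorem \ref{thm:main} from a statement about presheaves of spaces on unoriented manifolds. If $F$ is such a presheaf on $\Mfd_2$ and $v\in F(D^2)$, we write $\rho_v\in\pi_1(F(D^2),v)$ for the loop obtained by rotating the disk once.

\begin{thm}\label{thm:local}
Let $F$ be a gluing presheaf of spaces on $\Mfd_d$. If $d=2$, assume that $\rho_v^2=1$ for all $v\in F(D^2)$. Then $F$ is local.
\end{thm}

\begin{proof}[Proof that Theorem \ref{thm:local} implies Theorem \ref{thm:main}]
By Proposition \ref{prop:translate}, it suffices to show that a gluing presheaf $F\colon(\Mfd_d^\theta)^\op\to\cC$ is local, assuming that $F|_B$ is spherical if $d=2$. For $c\in\cC$, let $F_c(M)$ be the total space of the fibration over $\Theta(M)$ whose fiber over $\ell$ is $\Map(c,F(M,\ell))$. This is a gluing presheaf on $\Mfd_d$, as one checks on the base and on the fibers. The same construction applied to $\bar F$ gives a local presheaf $(\bar F)_c$, and $F_c\to(\bar F)_c$ is an equivalence on disks.

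If $d=2$, then every field of $(\bar F)_c$ on $D^2$ extends to $S^2$. The double rotation is nullhomotopic in $\Emb(D^2,S^2)\simeq O(3)$, so $\rho_v^2=1$ for all $v$. In all cases, Theorem \ref{thm:local} now shows that $F_c\to(\bar F)_c$ is an equivalence. Passing to fibers over $\Theta(M)$ and letting $c$ vary, we conclude that $F\simeq\bar F$.
\end{proof}

The rest of this section proves Theorem \ref{thm:local}. Let $F$ be a gluing presheaf of spaces on $\Mfd_d$. We call $M$ \emph{good} if $F(M)\to\bar F(M)$ is an equivalence. Disks are good, and good manifolds are closed under disjoint unions and under retracts in $\Mfd_d$. If $\ell\in\bar F(M)$ and $M'\subseteq M$, we write $F(M'|\ell)$ for the fiber of $F(M')\to\bar F(M')$ over the restriction of $\ell$.

The case $d=1$ is immediate, since a circle is a union of two intervals meeting in two intervals. It has the following consequence for general $d$. For a compact $(d-1)$-manifold $V$, restriction to the slices $[y-\epsilon,y+\epsilon]\times V$ gives a map
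\[ \lambda_V\colon F(S^1\times V)\longrightarrow\cL F(I\times V), \]
which is natural in $V$. The analogous map for $\bar F$ is always an equivalence.

\begin{lemma}\label{lemma:loop}
If $V$ is closed, then $\lambda_V$ is an equivalence.
\end{lemma}

\begin{proof}
Apply the case $d=1$ to the gluing presheaf $F(-\times V)$.
\end{proof}

\subsection{The torus}

In this subsection and the next, $F$ is an arbitrary gluing presheaf of spaces on $\Mfd_2$. Let $A=S^1\times I$ and $T=\R^2/\Z^2$. Define $a\colon A\to T$ by $a(s,t)=(s,\epsilon t)$ for a small $\epsilon>0$, and write $t_z$ for translation by $z\in T$. Lemma \ref{lemma:loop} gives an equivalence
\begin{equation}\label{eqn:torus}
F(T)\simeq\cL F(A),\qquad\omega\longmapsto\big(y\mapsto(t_{(0,y)}a)^*\omega\big).
\end{equation}

\begin{lemma}\label{lemma:shear}
Let $\omega\in F(T)$, let $e\in\Z^2$ be primitive, and let $n\in\Z$. If the loop $y\mapsto t_{nye}^*\omega$ is nullhomotopic, then the class of $\omega$ in $\pi_0F(T)$ is fixed by the $n$th power of the linear Dehn twist along $e$.
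\end{lemma}

\begin{proof}
After a linear change of coordinates, $e=(1,0)$ and the twist is $\tau(x,y)=(x+y,y)$. Since $\tau^nt_{(0,y)}=t_{(ny,y)}\tau^n$, the field $(\tau^n)^*\omega$ corresponds under \eqref{eqn:torus} to the loop
\[ y\longmapsto(\tau^na)^*\,t_{(ny,y)}^*\omega. \]
The embedding $\tau^na$ is isotopic to $a$. The orbit map $T\to F(T)$ of $\omega$ kills $(n,0)\in\pi_1T$, so it sends $(n,1)$ and $(0,1)$ to the same class. The displayed loop is therefore freely homotopic to $y\mapsto a^*t_{(0,y)}^*\omega$, which corresponds to $\omega$.
\end{proof}

Put $\sigma(x,y)=(x,x+y)$ and $b=\sigma a$. The cores of the annuli $a$ and $b$ meet transversally in one point. Let $\phi\colon A\to A$ be the flip $\phi(s,t)=(-s,-t)$. For $\alpha\in F(A)$, let $\rho_\alpha\in\pi_1(F(A),\alpha)$ be the loop obtained by rotating the annulus.

\begin{lemma}\label{lemma:constant}
Let $\alpha\in F(A)$.
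\begin{enumerate}
\item There is a field $\omega\in F(T)$ with $a^*\omega\simeq\alpha\simeq b^*\omega$.
\item If $\rho_\alpha^2=1$, then $\phi^*\alpha\simeq\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ correspond under \eqref{eqn:torus} to the constant loop at $\alpha$. Translation in the direction $(0,1)$ corresponds to rotation of loops, which fixes a constant loop. By Lemma \ref{lemma:shear}, $\sigma^*\omega\simeq\omega$, and this proves the first statement.

Translation in the direction $(1,0)$ corresponds to rotation of $A$, so the loop that it traces out at $\omega$ is the image of $\rho_\alpha$ under the inclusion of constant loops. If $\rho_\alpha^2=1$, then Lemma \ref{lemma:shear} shows that $\tau^2$ also fixes the class of $\omega$. We have
\[ (\tau^2\sigma^{-1})^2=\begin{pmatrix}-1&2\\-1&1\end{pmatrix}^2=-\id \]
and $(-\id)\circ a=a\circ\phi$. Hence $\phi^*\alpha\simeq a^*(-\id)^*\omega\simeq\alpha$.
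\end{proof}

Let $\iota\colon A\to D^2$ be a collar of the boundary that commutes with rotations. We say that $\alpha\in F(A)$ \emph{bounds} if $\alpha\simeq\iota^*v$ for some $v\in F(D^2)$, and that it \emph{bounds on both sides} if both $\alpha$ and $\phi^*\alpha$ bound.

\begin{lemma}\label{lemma:spherical}
For $v\in F(D^2)$, the following are equivalent.
\begin{enumerate}
\item $\rho_v^2=1$.
\item $\iota^*v$ bounds on both sides.
\item $v$ extends to a field on $S^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first condition implies the second by Lemma \ref{lemma:constant}(2). The second implies the third because $S^2$ is obtained by gluing two disks along $\iota$ and $\iota\phi$. The third implies the first because the double rotation is nullhomotopic in $\Emb(D^2,S^2)$.
\end{proof}

We call such a field $v$ \emph{spherical}. This property is invariant under self-embeddings of the disk.

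\subsection{The annulus}

Let $\Sigma$ be a surface, let $\ell\in\bar F(\Sigma)$, and let $x\colon A\to\Sigma$ be an embedding. For $\alpha\in F(A|x^*\ell)$, we write $F(\Sigma|\ell)_{x=\alpha}$ for the fiber over $\alpha$ of $x^*\colon F(\Sigma|\ell)\to F(A|x^*\ell)$. By \eqref{eqn:cut}, this is the space of fields over $\ell$ on the surface cut along $x$ whose restrictions to the two new boundary collars are identified with $\alpha$.

Suppose that $\alpha\simeq\iota^*v$. Then we can cap one of the two new boundary circles with a disk and extend $\ell$ over the disk using $v$. The space $F(D^2|v)$ is contractible. By gluing, prescribing the value $\alpha$ on that collar is therefore the same as passing to fields on the capped surface. If $\alpha$ bounds on both sides, we can do this for both circles.

\begin{lemma}\label{lemma:handle}
If $\Sigma$ is a torus with one hole, $x$ is nonseparating, and $\alpha$ bounds, then $F(\Sigma|\ell)_{x=\alpha}$ is contractible.
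\end{lemma}

\begin{proof}
Cutting along $x$ and capping one circle yields an annulus. The space in question consists of the fields on this annulus with prescribed restriction to one boundary collar, and the inclusion of that collar is an equivalence in $\Mfd_2$.
\end{proof}

\begin{prop}\label{prop:annulus}
Let $\ell\in\bar F(A)$, and suppose that its restriction to a disk in $A$ is spherical. Then $F(A|\ell)$ is contractible.
\end{prop}

\begin{proof}
Let $c=t_{(0,1/2)}a$. The annuli $a$ and $c$ in $T$ are parallel, and $b$ crosses each of them once. Identifying the embeddings with their images, put
\[ \Pi=a\cup b,\qquad\Pi'=b\cup c,\qquad\Sigma=a\cup b\cup c. \]
Then $\Pi$ and $\Pi'$ are tori with one hole. The surface $\Sigma$ is a torus with two holes, one in each of the two regions between $a$ and $c$. Let $Q$ be the square $b\cap c$.

We regard $\ell$ as a section over $c$. The composite $\iota b^{-1}\colon Q\to D^2$ is an equivalence in $\Mfd_2$, so there is a spherical $v\in F(D^2)$ such that $\iota^*v$, placed on $b$, agrees with $\ell$ on $Q$. By Lemma \ref{lemma:constant}(1), there is a field $\omega\in F(\Pi)$ such that $\alpha=a^*\omega$ and $\beta=b^*\omega$ are both equivalent to $\iota^*v$. Since $\bar F$ is local, the image of $\omega$ in $\bar F(\Pi)$ glues with $\ell$ along $Q$ to give $\tilde\ell\in\bar F(\Sigma)$. Put
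\[ \Phi=F(\Sigma|\tilde\ell)_{a=\alpha}. \]

By Lemma \ref{lemma:spherical}, $\alpha$ bounds on both sides. Cutting $\Sigma$ along $a$ and capping both circles yields an annulus with core $c$. Hence
\[ c^*\colon\Phi\longrightarrow F(A|\ell) \]
is an equivalence.

The map $b^*\colon\Phi\to F(A|b^*\tilde\ell)$ factors through $F(\Pi|\tilde\ell)_{a=\alpha}$. This space contains $\omega$ and is contractible by Lemma \ref{lemma:handle}, so $b^*$ is homotopic to the constant map with value $\beta$. A choice of homotopy lifts the restriction map $\Phi\to F(\Pi'|\tilde\ell)$ to $F(\Pi'|\tilde\ell)_{b=\beta}$. Since $\beta$ bounds, this last space is also contractible by Lemma \ref{lemma:handle}. But $c$ lies in $\Pi'$, so the equivalence $c^*$ factors through a contractible space. The result follows.
\end{proof}

\subsection{The solid torus}

We now pass to higher dimensions. In dimension three, the sphericity required by Proposition \ref{prop:annulus} holds automatically, because $\pi_1SO(3)=\Z/2$.

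\begin{prop}\label{prop:solid}
Let $d\geq3$. If $d\geq4$, assume Theorem \ref{thm:local} in dimension $d-1$. Then $S^1\times D^{d-1}$ is good.
\end{prop}

\begin{proof}
Since $I\times D^{d-1}$ is a disk, it suffices to show that $\lambda_{D^{d-1}}$ is an equivalence. Let $K$ be another copy of the circle, and let $e\colon K\times D^{d-2}\to D^{d-1}$ be the standard embedding as a body of revolution. Up to isotopy, $e$ has a right inverse, given by a small disk in its source. Hence the fiber of $\lambda_{D^{d-1}}$ over a loop $\gamma$ is a retract of the fiber of $\lambda_{K\times D^{d-2}}$ over $e^*\gamma$. We show that the latter is contractible.

Let $H=F(K\times-)$. Then $\lambda_{K\times D^{d-2}}$ is the comparison map
\[ H(S^1\times D^{d-2})\longrightarrow\bar H(S^1\times D^{d-2}). \]
If $d\geq4$, then $H$ is local by assumption and we are done.

Let $d=3$. The values of the loop $e^*\gamma$ are obtained by restricting fields on $I\times D^2\cong D^3$ to a solid torus of revolution $K\times D^2\subset D^3$. By Proposition \ref{prop:annulus}, it suffices to show that any such restriction $v\in F(K\times D^2)=H(D^2)$ is spherical for $H$.

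Let $\alpha=(\id_K\times\iota)^*v\in F(K\times S^1\times I)$. Rotation of $K$ is induced by rotation of $D^3$ about an axis, and the square of this loop is trivial in $SO(3)$. So rotating $K$ twice gives a nullhomotopic loop at $\alpha$. We now reduce along the \emph{meridian} $S^1$ instead of $K$, regarding $\alpha$ as a field on the annulus $K\times I$ for the presheaf $F(S^1\times-)$. Lemma \ref{lemma:constant}(2) shows that $\alpha$ is fixed up to equivalence by
\[ (k,s,t)\longmapsto(-k,s,-t). \]
Composing with $(k,s,t)\mapsto(-k,-s,t)$, we obtain
\[ (\id_K\times\phi)^*\alpha\simeq(\id_K\times\iota)^*g^*v, \]
where $g$ is the diffeomorphism $(k,z)\mapsto(-k,\bar z)$ of $K\times D^2$. Thus $\alpha\in H(A)$ bounds on both sides, and $v$ is spherical.
\end{proof}

\subsection{From cylinders to all manifolds}

\begin{prop}\label{prop:cylinders}
Suppose that $N\times I$ is good for every closed $(d-1)$-manifold $N$. Suppose also that either $d\geq3$, or $d=2$ and every field on $D^2$ is spherical. Then every manifold is good.
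\end{prop}

\begin{proof}
Call a pair $(M,\ell)$ \emph{good} if $F(M|\ell)$ is contractible. Since cylinders are good, \eqref{eqn:cut} shows that cutting along a closed two-sided hypersurface does not change $F(M|\ell)$. A product of spaces is contractible if and only if each factor is. So a pair is good if and only if all the pieces into which it is cut are good. In particular,
\begin{equation}\label{eqn:sub}
\text{if $(M,\ell)$ is good and $M'\subseteq M$, then $(M',\ell|_{M'})$ is good,}
\end{equation}
for any compact submanifold $M'$ of codimension zero.

\smallskip
\emph{Step 1. For any compact $(d-1)$-manifold $V$, the manifold $\partial(V\times D^2)$ is good.} The manifold $V\times I$ is isotopy equivalent to a collar of one of its faces $V$. It is therefore a retract of the boundary collar $\partial(V\times I)\times I$, and so it is good. The manifold $\partial(V\times D^2)$ is its double.

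\smallskip
\emph{Step 2. For $1\leq j\leq d/2$, the complement $P_j$ of an open disk in $S^j\times D^{d-j}$ is good.}

First let $d\geq3$. Let $U$ be the boundary connected sum of three manifolds $S^i\times D^{d+1-i}$, with $i=j$, $i=1$ and $i=j'$, where $j'\in\{1,2\}$ has the opposite parity to $j$. If $d=3$, omit the third summand. Every index satisfies $i\leq d-2$, so $U$ has the form $V\times D^2$, and $E=\partial U$ is good by Step 1. Moreover, $E$ is parallelizable. For $d=3$ this holds because $E$ is orientable. For $d\geq4$, the manifold $U$ embeds in $\R^{d+1}$, and the Gauss map of its connected boundary has degree $\chi(U)=0$.

Now $P_j$ is the boundary connected sum of $S^j\times D^{d-j}$ and $S^{d-1}\times I$, while $E$ has connected summands $S^j\times S^{d-j}$ and $S^1\times S^{d-1}$. Embed $P_j$ in $E$ as a neighborhood of the spheres $S^j\times\pt$ and $\pt\times S^{d-1}$, joined by an arc. The collapse map $E\to S^j\vee S^{d-1}$ restricts to a homotopy equivalence on $P_j$, so $P_j$ is a homotopy retract of $E$. As $E$ is parallelizable, $\bar F(E)\simeq\Map(E,F(D^d))$, and hence every $\ell\in\bar F(P_j)$ extends to $E$. By \eqref{eqn:sub}, $P_j$ is good.

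Next let $d=2$, so that $P_1$ is a pair of pants, and let $\ell\in\bar F(P_1)$. Attach a $1$-handle joining two of its boundary circles, so as to obtain a torus $\Sigma$ with two holes. Then $\Sigma$ is the union of $P_1$ and a nonseparating annulus that runs once over the handle, and these meet in a square. As in the proof of Proposition \ref{prop:annulus}, we can extend $\ell$ over this annulus by the image of a field $\iota^*v$. This field bounds on both sides. So after cutting $\Sigma$ along the annulus, we can cap both circles and extend $\ell$ over the caps. The resulting surface is an annulus, which is good. By \eqref{eqn:sub}, the cut surface is good with its section, hence so is $(\Sigma,\ell)$, and hence so is $(P_1,\ell)$.

\smallskip
\emph{Step 3. Every manifold is good.} By Morse theory, it suffices to treat a manifold $W$ obtained from a cylinder by attaching one handle. If the index $k$ is $0$ or $d$, then $W$ is the disjoint union of a cylinder and a disk. Otherwise, turning $W$ upside down if necessary, we may assume that $j=d-k$ satisfies $1\leq j\leq d/2$.

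Say the handle is attached to $N\times[0,1]$ along a sphere in $N\times\{0\}$. Let $Y$ be the complement in $N\times[-1,1]$ of the interior of a symmetric tubular neighborhood $S^{k-1}\times D^{j+1}$ of this sphere. The double of $W$ along its lower boundary is
\[ Y\cup_{S^{k-1}\times S^j}(D^k\times S^j). \]
Its upper half is $W=Y_+\cup(D^k\times S^j_+)$, where the subscripts denote upper halves. Remove an open disk from the interior of the lower cell $D^k\times S^j_-$, and call the result $\hat W$. Then $\hat W=Y\cup P_j$, glued along a closed hypersurface.

Let $\ell\in\bar F(W)$. The inclusion $Y_+\subset N\times[-1,1]$ is a homotopy equivalence, so $\ell|_{Y_+}$ extends to a section $\ell'$ over $N\times[-1,1]$. The sections $\ell'|_Y$ and $\ell$ glue to a section over $Y\cup W$. This subspace is a deformation retract of $\hat W$, so the section extends to $\hat\ell\in\bar F(\hat W)$. The pair $(Y,\ell'|_Y)$ is good by \eqref{eqn:sub}, and $P_j$ is good by Step 2. Hence $(\hat W,\hat\ell)$ is good, and so is $(W,\ell)$ by \eqref{eqn:sub}.
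\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The case $d=1$ was treated above. For $d=2$, Proposition \ref{prop:annulus} shows that all cylinders are good, and Proposition \ref{prop:cylinders} applies.

Let $d\geq3$, and assume the theorem in dimension $d-1$. Put $H=F(S^1\times-)$ and $H'=\bar F(S^1\times-)$. The presheaf $H'$ is local, and $H\to H'$ is an equivalence on disks by Proposition \ref{prop:solid}.

If $d\geq4$, then $H$ is local by induction. If $d=3$, then every field of $H'$ on $D^2$ extends to $S^2$, because $S^1\times S^2$ is parallelizable and has $S^1\times D^2$ as a homotopy retract. Thus $\rho_v^2=1$ for all $v\in H'(D^2)\simeq H(D^2)$, and $H$ is local in this case too. It follows that $H\to H'$ is an equivalence.

By Lemma \ref{lemma:loop}, the map $\cL F(I\times N)\to\cL\bar F(I\times N)$ is therefore an equivalence for every closed $N$. The map $F(I\times N)\to\bar F(I\times N)$ is a retract of it, so all cylinders are good. Proposition \ref{prop:cylinders} completes the proof.
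\end{proof}

\section{The torus construction}\label{sec:exotic}

In this section we construct nonlocal $2$-dimensional theories, which show that the hypothesis in Theorem \ref{thm:local} is sharp. All surfaces and embeddings are oriented. The construction is related to the fact that $2$-dimensional bordism categories need not be reversible (see \cite{HSV}).

\begin{thm}\label{thm:sharp}
Let $X$ be a space with an action of $SO(2)$. The following are equivalent.
\begin{enumerate}
\item $\rho_v^2=1$ for all $v\in X$.
\item Every coherent oriented $2$-dimensional TQFT valued in $\Span(\cS)$ whose value on the disk is $X$ is equivalent to the sigma model.
\end{enumerate}
\end{thm}

\begin{proof}
The first statement implies the second by the deduction of Theorem \ref{thm:main} from Theorem \ref{thm:local}, since for $\cC=\cS$ it suffices to take $c=\pt$ there.

For the converse, let $X'\subseteq X$ be the union of the components on which $\rho_v^2\neq1$, and suppose that $X'$ is nonempty. By Lemma \ref{lemma:spherical}, no section over $S^2$ takes values in $X'$. Call $\ell\in\Sec_X(\Sigma)$ \emph{admissible} if every component of $\Sigma$ on which $\ell$ takes values in $X'$ embeds in a torus in such a way that $\ell$ extends over the torus. Admissibility is invariant under homotopy and restriction, so the admissible sections form a subpresheaf $F\subseteq\Sec_X$. The torus is parallelizable, so $F(D^2)=X$.

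To see that $F$ is a gluing presheaf, we must show that gluing two surfaces $\Sigma_1$ and $\Sigma_2$ with admissible sections along a closed $1$-manifold $N$ gives an admissible section. We may assume that all values lie in $X'$. Embed $\Sigma_1\sqcup\Sigma_2$ in a disjoint union $C$ of tori over which the section extends. Then $C$ contains two copies of $N$, near which the sections agree. Cut $C$ along both copies and reglue crosswise. The result is a closed oriented surface $C'$ that contains $\Sigma_1\cup_N\Sigma_2$ and carries an $X'$-valued section extending the given one. We have $\chi(C')=\chi(C)=0$, and no component of $C'$ is a sphere. So every component is a torus, as required.

A surface of genus two with one boundary circle is parallelizable, so it has an $X'$-valued section. It does not embed in a torus, so this section is not admissible. Thus $F$ is not local, and Proposition \ref{prop:translate} gives a TQFT that is not a sigma model.
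\end{proof}

\begin{example}
Let $r\geq3$, and let $X=B(\Z/r)$, with the action for which $\rho$ is a generator of $\Z/r$. The sigma model assigns to a surface its groupoid of $r$-spin structures. On a closed surface of genus $g$, this groupoid is nonempty exactly when $r$ divides $2g-2$. The theory constructed above has the same values on the disk, the circle and the torus, but it is empty on closed surfaces of every other genus. So nonlocal theories exist even in spans of finite groupoids.
\end{example}

\section{Spans of sets, groupoids and stacks}\label{sec:applications}

We conclude by specializing Theorem \ref{thm:main} to the targets that occur most often. All theories in this section are oriented.

\subsection{Sets}

The $\infty$-category $\Span(\Set)$ is the bicategory of spans of sets with only its invertible $2$-morphisms retained. Any action of $SO(d)$ on a set is trivial, and in particular it is spherical when $d=2$.

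\begin{cor}\label{cor:sets}
For every $d\geq1$, coherent $d$-dimensional TQFTs valued in $\Span(\Set)$ correspond to sets. The theory associated to $X$ is $W\mapsto X^{\pi_0W}$.
\end{cor}

Recall from \cite{MM} that a $2$-Segal cosymmetric set $X_\bullet$ has multiplication and unit spans
\[ X_1\times X_1\xleftarrow{(d_2,d_0)}X_2\xrightarrow{d_1}X_1,\qquad\pt\longleftarrow X_0\xrightarrow{s_0}X_1. \]
We call $X_\bullet$ \emph{constant} if all of its structure maps are bijections. Let $\Cob_2$ denote the ordinary $2$-dimensional cobordism category.

\begin{cor}\label{cor:cosymmetric}
These spans are the values on the pair of pants and the disk of a coherent $2$-dimensional TQFT if and only if $X_\bullet$ is constant. If they are the values of a symmetric monoidal pseudofunctor defined on $\Cob_2$, then in addition $X_0$ has at most one element.
\end{cor}

\begin{proof}
The sigma model of a set gives the spans of the constant cosymmetric set. Conversely, if the spans come from a coherent TQFT, then Corollary \ref{cor:sets} shows that $s_0\colon X_0\to X_1$ and the three face maps $X_2\to X_1$ are bijections. The $2$-Segal pullback squares then show inductively that all face maps are bijections, so $X_\bullet$ is constant.

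A symmetric monoidal pseudofunctor on $\Cob_2$ gives a coherent TQFT on which all diffeomorphisms of closed surfaces act trivially. The diffeomorphism exchanging the components of $S^2\sqcup S^2$ acts on $X_0\times X_0$ by exchanging the factors, so $|X_0|\leq1$.
\end{proof}

\begin{remark}
In \cite[Section 6.1]{MM}, a pseudofunctor on $\Cob_2$ is associated to every $2$-Segal cosymmetric set, conditionally on a coherence theorem. Corollary \ref{cor:cosymmetric} shows that no coherence theorem can make it symmetric monoidal, already for the nerve of a nontrivial abelian group. This does not affect the theorems of \cite{MM}, or the TQFTs that they give after isomorphic spans are identified. It is consistent with the theorem of Barkan and Steinebrunner that $E_\infty$-Frobenius algebras are classified by functors on cobordisms of graphs (see \cite[Theorem 2.3]{BZ}).
\end{remark}

\subsection{Groupoids}

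Spans of groupoids, composed by homotopy pullback, are the setting of groupoidification \cite{BHW}. Here every coherent theory of dimension at least three is a gauge theory.

\begin{cor}
For $d\geq3$, equivalence classes of coherent $d$-dimensional TQFTs valued in spans of groupoids correspond to isomorphism classes of families of pairs $(G,z)$, where $G$ is a group and $z\in G$ is central with $z^2=1$. On a connected manifold $W$, the theory is the disjoint union, over the family, of the groupoids of lifts of the oriented frame bundle of $W$ to
\[ \big(\mathrm{Spin}(d)\times G\big)/\langle(-1,z)\rangle. \]
For $z=1$, such a lift is a principal $G$-bundle.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, we must classify groupoids with an action of $SO(d)$. The action preserves each component $BG$, and it is given there by a map $BSO(d)\to B\Aut(BG)$. The source is simply connected, and the universal cover of the target is $K(C,2)$, where $C$ is the center of $G$. So up to automorphisms of $G$, actions are classified by $H^2(BSO(d);C)=\operatorname{Hom}(\Z/2,C)$. The action corresponding to $z$ is the one on the fiber $BG$ of the map from the classifying space of the displayed group to $BSO(d)$.
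\end{proof}

\subsection{Stacks}

Theorem \ref{thm:main} also constrains any TQFT whose target has a symmetric monoidal forgetful functor to a category of spans. An important example is the category of shifted symplectic derived stacks and Lagrangian correspondences \cite{Haugseng,CHS}. For a coherent theory of dimension $d\geq3$ with this target, the underlying stacks are necessarily twisted mapping stacks into the stack assigned to the disk. This is a converse to the AKSZ construction at the level of the underlying stacks. We make no claim about the symplectic forms.

\end{document}
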